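\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\wX}{\widehat{X}}
\newcommand{\wP}{\widehat{P}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bflambda}{\boldsymbol{\lambda}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
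\DeclareMathOperator{\length}{length}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title[The multi-scale spectral correspondence]
{The multi-scale spectral correspondence via restriction to the smooth locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H70, 14H40, 14D06}
\keywords{Spectral correspondence, multi-scale differentials, nodal curves}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Horn and M\"oller that matches
torsion-free rank one sheaves on the double cover of a quadratic multi-scale
differential with trace-free multi-scale Higgs pairs, and that preserves
(semi)stability. The inverse of the pushforward is given by one formula on the
smooth locus. The same argument treats a single stable curve and families over an
arbitrary base.

We also describe without frames the local form of these Higgs pairs at the nodes
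where the cover ramifies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The classical spectral correspondence \cite{BNR} is short because a Higgs field is
a module structure over the ring of functions on the spectral curve. Horn and
M\"oller \cite{HM} compactify the rank two Hitchin system by replacing singular
spectral curves with admissible double covers $\pi\colon\wX\to X$ of nodal curves.
There the classical argument no longer applies as it stands. The Higgs field breaks
into one field for each level of~$X$, these fields have zeros and poles at the
nodes, and $\pi$ need not be flat. In this paper we show that it suffices to run
the classical argument away from the nodes.

\head{Multi-scale spectral correspondence}
A quadratic multi-scale differential provides on each level of $X$ a quadratic
differential $q_i$, and on the same level of $\wX$ an abelian differential
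$\lambda_i$ with $\lambda_i^2=-\pi^*q_i$. We reprove the following result, which is
Theorem~1.2 of \cite{HM} together with its precise forms, Theorems~7.10 and~7.12
there. The definitions are recalled in Section~\ref{sec:corr}.

\begin{theorem}[Horn--M\"oller]\label{thm:intro}
Let $(\pi\colon\wX\to X,\bfz,\bfq)$ be a quadratic multi-scale differential of type
$(1^{4g-4})$, or a germ of a family of them. Pushforward along $\pi$ is a bijection
between the isomorphism classes of
\begin{itemize}
\item[i)] torsion-free sheaves $\calF$ of rank one on $\wX$, and
\item[ii)] special trace-free Higgs pairs $(\calE,\bfPhi)$ of rank two on $X$ with
determinant $\bfq$.
\end{itemize}
It is compatible with rescaling the levels, and $\calF$ is (semi)stable if and only
if $(\calE,\bfPhi)$ is.
\end{theorem}

Theorem~\ref{thm:main} gives slightly more. It is an equivalence of categories, the
base may be singular or non-reduced, and any set of nodes may persist in the family.

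\head{The ratio $\bfPhi/\bflambda$}
If $(\calE,\bfPhi)$ is a pushforward, then away from the nodes an anti-invariant
function $h$ on $\wX$ has to act on $\calE$ by
\[
\rho(h)=\frac{h}{\lambda_i}\,\Phi_i .
\]
The scale of the level cancels in this expression, so there is nothing to glue
between levels. Since $\calE$ is torsion-free, $\rho(h)$ extends across a node in at
most one way, and every identity between such extensions can be checked on the
smooth locus. Being a $\pi_*\calO_{\wX}$-module is therefore a local
\emph{property} of the pair and not an additional structure. Special pairs have
this property, because their local models are pushforwards.

\head{Comparison to the earlier proofs}
We know of two proofs, both in \cite{HM}. The first one (Sections~8.1--8.3 there)
computes eigensheaves and joins them at the nodes in explicit frames. It
distinguishes four local types, once for smoothings and once more for a single
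curve, and needs two lemmas to remove the dependence on the frames. The authors
point out that reflexive extension gives a shortcut for generically smooth families
over a smooth base, but not for a single nodal curve.

The second proof (Section~8.4 there) concerns a single curve. It is the closest
predecessor of ours, and we take from it the plan of making $\calE$ a
$\pi_*\calO_{\wX}$-module. It glues the fields on a partial normalization, descends
to $X$ by a diagram chase that uses the explicit local matrices, and verifies the
relations of the algebra at each type of node. These three steps are replaced here
by the formula for $\rho$ and by Lemma~\ref{lem:inj}, which work equally in
families. Our proof has no eigensheaves, no partial normalizations, no frames or
normal forms for the Higgs field at the nodes, and no distinction between ramified,
unramified and horizontal nodes. For stability we reduce to subcurves, as
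\cite[Proposition~8.3]{HM} does, but the module structure makes it unnecessary to
sort the components by the rank of a subsheaf.

\head{Other sources}
Retaining from a Higgs field only the algebra that it generates is the viewpoint of
Donagi and Gaitsgory \cite{DG}, developed for finite flat covers in \cite{Ni}. That
maps of torsion-free modules are automatically linear over a birational extension
of the ring is a familiar device, see e.g.\ the proof of \cite[Proposition~5.3]{BR}.
The local form of a family of rank one sheaves at a node is known from deformation
theory \cite{Fa,CMKV} and is quoted in \cite{HM}. We include a direct proof
(Lemma~\ref{lem:ideal}), which is a local version of the argument for the smoothness
of the Abel map of a Gorenstein curve \cite{AK}.

\head{Ramified nodes}
In \cite[Remark~7.5]{HM} an intrinsic description of special pairs at the ramified
nodes is left open. We give one in Section~\ref{sec:ramified}. It is a by-product
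and is not used in the proof. We do not revisit the fixed determinant variant,
which \cite[Section~10]{HM} derives from Theorem~\ref{thm:intro}.

\section{Multi-scale differentials and torsion-free sheaves}\label{sec:background}

This section fixes notation and lists the background that we use. We work with
complex spaces over an arbitrary germ $(S,0)$, which we shrink when needed. The case
of a single curve is $S=\{0\}$. Let $(X\to S,\bfz)$ be a family of stable curves of
genus $g$ with $4g-4$ marked points and relative dualizing sheaf~$\omega$. Let
$U\subset X$ be the complement of the nodes of the fibers.

\head{The double cover}
Fix a quadratic multi-scale differential of type $(1^{4g-4})$ on $X$. The full
definition is in \cite{BCGGM,CMZ} and \cite[Section~3]{HM}. The proof uses the
following parts of it.

First, there is an admissible double cover $\pi\colon\wX\to X$, the quotient by an
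involution~$\sigma$. The fibers of $\wX$ are nodal curves with smooth locus
$\pi^{-1}(U)$, and over $U$ the cover is branched exactly along $\bfz$. We write
$\calA=\pi_*\calO_{\wX}$.

Second, $U$ is covered by open sets $U_i$, one for each level. On $\pi^{-1}(U_i)$
there is a $\sigma$-anti-invariant relative differential $\lambda_i$ whose divisor
is twice the ramification divisor. For a single curve $U_i=U\cap X_i$, where $X_i$
is the subcurve at level~$i$. In a family, $U_i$ is the part of $U$ where
$\lambda_i$ is defined and not identically zero along the fiber. It contains all
smooth fibers. We define $q_i$ by $\pi^*q_i=-\lambda_i^2$. (For the opposite sign
convention, multiply $\lambda_i$ by $\sqrt{-1}$.)

Let $z$ be a local fiber coordinate on $U_i$ and write $\lambda_i=\eta\,\pi^*dz$.
The function $\eta$ is anti-invariant. It is a unit where $\pi$ is \'etale, and it
is a unit times $x$ where $\pi$ has the form $z=x^2$. Hence, locally on $U_i$,
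\begin{equation}\label{eq:basis}
\calA=\calO_X\oplus\calO_X\,\eta,\qquad \eta^2\,dz^2=-q_i .
\end{equation}
In particular $\lambda_i/\lambda_j$ is a unit on $U_i\cap U_j$, and for every
anti-invariant function $h$ the quotient $h/\lambda_i$ is a holomorphic section of
$\omega^{-1}$ over $U_i$.

\head{Torsion-free sheaves}
We call a coherent sheaf on $X$ or $\wX$ \emph{torsion-free} if it is flat over $S$
and its restrictions to the fibers have no non-zero sections of finite support. It
has \emph{rank $r$} if it has generic rank $r$ on every component of every fiber. On
a single curve, the stalk at a node of a torsion-free sheaf of rank one is
isomorphic to the local ring or to its maximal ideal \cite{Se}. We write $\calF_Y$
for the restriction of $\calF$ to a subcurve $Y$, modulo torsion.

\head{Two standard facts}
\begin{itemize}
\item[(F1)] Since $\pi$ is finite, $\pi_*$ is an exact equivalence from coherent
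sheaves on $\wX$ to $\calA$-modules that are coherent over $\calO_X$, and it
commutes with base change (see \cite{Ho}, or \cite[Exercise~II.5.17]{Ha} for
schemes). It preserves Euler characteristics on the fibers. The stalk of
$\pi_*\calF$ at a point is the sum of the stalks of $\calF$ above it, so $\calF$ is
torsion-free if and only if $\pi_*\calF$ is.
\item[(F2)] Let $B\to C$ be a local homomorphism of noetherian local rings, and let
a bar denote reduction modulo the maximal ideal of $B$. Let
$\varphi\colon M\to N$ be a map of finite $C$-modules with $N$ flat over $B$. If
$\ol\varphi$ is injective, then $\varphi$ is injective with $B$-flat cokernel
\cite[Theorem~22.5]{Ma}. By lifting a basis it follows that $N$ is free over $C$ if
$\ol N$ is free over $\ol C$.
\end{itemize}
By (F2), torsion-free sheaves are locally free away from the nodes.

\section{The spectral correspondence}\label{sec:corr}

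We now recall the Higgs side of the correspondence and the two notions of stability
from \cite[Section~7]{HM}, and state the theorem in full.

\subsection{Multi-scale Higgs pairs}

A \emph{pair} $(\calE,\bfPhi)$ consists of a torsion-free sheaf $\calE$ of rank two
on $X$ and of maps $\Phi_i\colon\calE|_{U_i}\to(\calE\otimes\omega)|_{U_i}$ with
$\Tr\Phi_i=0$ and $\det\Phi_i=q_i$, such that
\begin{equation}\label{eq:overlap}
\Phi_i=(\lambda_i/\lambda_j)\,\Phi_j\qquad\text{on } U_i\cap U_j .
\end{equation}
Morphisms of pairs are maps of sheaves that commute with all $\Phi_i$.

For a coherent sheaf $\calF$ on $\wX$, let $(\pi_*\calF,\bflambda)$ denote
$\pi_*\calF$ with the fields given by multiplication by the $\lambda_i$. If $\calF$
is torsion-free of rank one, this is a pair. Indeed $\pi_*\calF$ is torsion-free by
(F1). Over $U$ it is locally isomorphic to $\calA$, on which $\eta$ acts in the
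basis~\eqref{eq:basis} by
$\left(\begin{smallmatrix}0&\eta^2\\1&0\end{smallmatrix}\right)$.

\begin{definition}\label{def:special}
A pair is \emph{special} if near each node $e$ of the central fiber it is isomorphic
to $(\pi_*\calI,\bflambda)$, where near each point of $\wX$ above $e$, with local
equation $xy=t$,
\begin{equation}\label{eq:model}
\calI=\calO_{\wX}\qquad\text{or}\qquad
\calI=\langle x-a,\,y-b\rangle\quad\text{with } a,b\in\calO_{S,0},\ ab=t .
\end{equation}
\end{definition}

The local forms listed in \cite[Section~7.2]{HM} are by construction these
pushforwards, written out in frames. The choice of the coordinates $x,y$ will turn
out to be irrelevant.

\begin{remark}\label{rem:dictionary}
Special pairs are the multi-scale Higgs pairs of
\cite[Definitions~7.4 and~7.11]{HM} over the given multi-scale differential. The
wording differs in two places.

a) In \cite{HM} the fields are also defined at certain nodes. For a single curve
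they are maps $\calE_{X_i}\to\calE_{X_i}\otimes M_i$. Here $M_i$ is the twist of
$\omega|_{X_i}$ at the vertical nodes for which $q_i\in H^0(X_i,M_i^2)$ has a simple
zero at the ramified nodes and no zero at the other nodes. In families, $\Phi_i$ is
defined at the horizontal nodes of level~$i$. For special pairs these extensions
exist automatically. In the models $\Phi_i$ is multiplication by $\lambda_i$, which
is a holomorphic section of $\pi^*M_i$, respectively of $\pi^*\omega$, at the points
in question. The extensions are unique by Lemma~\ref{lem:inj} below.

b) Condition~\eqref{eq:overlap} is empty for a single curve. For the families of
\cite{HM}, whose generic fiber is smooth, it is implicit. The local form gives it
near a node joining the levels $i$ and $j$, and the identity theorem spreads it over
the smooth fibers. As the dual graph is connected, it holds on these fibers for all
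$i$ and $j$. It then holds on all of $U_i\cap U_j$ by density.
\end{remark}

\subsection{Stability}

Both notions are defined fiber by fiber, so let $X$ be a single curve, with
irreducible components $X_v$. Let $(\calE,\bfPhi)$ be a special pair of degree $d$,
so that $\chi(\calE)=d-2g+2$. A \emph{polarization} is a vector bundle $P$ on $X$
with $\deg P=(d-2g+2)\rk P$. It induces the polarization
$\wP=\pi^*P\oplus\calO_{\wX}^{\rk P}$ on $\wX$. For a coherent sheaf $\calG$ on $X$
put
\[
\delta(\calG)=\chi(\calG)-\frac{1}{2\rk P}\sum_v\rk(\calG|_{X_v})\deg(P|_{X_v}).
\]
A coherent subsheaf $\calG\subset\calE$ is \emph{invariant} if for each $i$ its
image $\calG_i$ in $\calE_{X_i}$ satisfies
$\Phi_i(\calG_i)\subset\calG_i\otimes M_i$. The pair is \emph{$P$-semistable} if
$\delta(\calG)\le0$ for all invariant subsheaves $0\ne\calG\ne\calE$.

A torsion-free sheaf $\calF$ of rank one on $\wX$ with $\chi(\calF)=d-2g+2$ is
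\emph{$\wP$-semistable} if
\begin{equation}\label{eq:stabF}
\chi(\calF_Y)\ \ge\ \frac{\deg(\wP|_Y)}{\rk\wP}
\end{equation}
for all subcurves $\emptyset\ne Y\ne\wX$. In both cases \emph{stable} means that the
inequalities are strict.

\begin{theorem}\label{thm:main}
Fix a quadratic multi-scale differential of type $(1^{4g-4})$ over a germ $S$.
\begin{itemize}
\item[i)] The functor $\calF\mapsto(\pi_*\calF,\bflambda)$ is an equivalence from
torsion-free sheaves of rank one on $\wX$ to special pairs on $X$. It commutes with
base change and takes degree $d+2g-2$ to degree $d$.
\item[ii)] For every polarization $P$, the sheaf $\calF$ is $\wP$-(semi)stable if
and only if $(\pi_*\calF,\bflambda)$ is $P$-(semi)stable.
\item[iii)] The correspondence is equivariant for the level rotation torus. It
therefore induces a bijection between (semi)stable multi-scale spectral data and
equivalence classes of (semi)stable multi-scale Higgs pairs.
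\end{itemize}
\end{theorem}

Here a multi-scale spectral datum is a multi-scale differential together with a
sheaf $\calF$ as in~i). The level rotation torus multiplies $\lambda_i$ and $\Phi_i$
by a common unit $c_i$ on $S$, changes the prong-matchings of the differential
accordingly, and does not change the sheaves.

\section{Proof of the spectral correspondence}\label{sec:proof}

We first characterize the image of the pushforward by a local condition. Then we
compare this condition with Definition~\ref{def:special}, and finally we treat
stability.

\subsection{The module structure}

\begin{lemma}\label{lem:inj}
A local section of a torsion-free sheaf $\calE$ on $X$ that vanishes on $U$ is zero.
\end{lemma}

\begin{proof}
Let $e$ be a node with nodal coordinates $u,v$. Near $e$ the section is supported in
$\{u=v=0\}$, so a power of $u+v$ kills it. On the fiber through $e$ the function
$u+v$ has an isolated zero, so it acts injectively on the restriction of $\calE$ to
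that fiber. By (F2) it acts injectively on $\calE_e$.
\end{proof}

Let $(\calE,\bfPhi)$ be a pair. Write a local section of $\calA$ as $f+h$, with $f$
invariant and $h$ anti-invariant, and define
\begin{equation}\label{eq:rho}
\rho(f+h)=f+\frac{h}{\lambda_i}\,\Phi_i\ \in\ \mathcal{E}nd(\calE)
\qquad\text{over } U_i .
\end{equation}
By~\eqref{eq:overlap} this does not depend on $i$. The Cayley--Hamilton theorem
gives $\Phi_i^2=-q_i=\lambda_i^2$, so $\rho(h)\rho(h')=hh'$ for anti-invariant
$h,h'$. Thus $\rho$ makes $\calE|_U$ an $\calA|_U$-module on which $\lambda_i$ acts
as $\Phi_i$. By~\eqref{eq:basis} it is the only such structure.

We call the pair \emph{extendable} if for every open $V\subset X$ and every
$\alpha\in\calA(V)$ the endomorphism $\rho(\alpha)$ of $\calE|_{V\cap U}$ extends to
$\calE|_V$. Extensions are unique by Lemma~\ref{lem:inj}, so local extensions agree
on overlaps. Hence \emph{extendability is a local condition}, and it is empty
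over~$U$.

\begin{proposition}\label{prop:module}
The functor $\calF\mapsto(\pi_*\calF,\bflambda)$ is an equivalence from torsion-free
sheaves of rank one on $\wX$ to extendable pairs. The same holds over any open
subset of $X$.
\end{proposition}

\begin{proof}
On a pushforward, $\rho(\alpha)$ is multiplication by $\alpha$, which extends.

Conversely, let $(\calE,\bfPhi)$ be extendable. The extended operators satisfy the
module axioms on $U$, hence everywhere by Lemma~\ref{lem:inj}. By (F1) we obtain a
torsion-free sheaf $\calF$ with $(\calE,\bfPhi)=(\pi_*\calF,\bflambda)$. The fibers
of $\calF$ at the two points above an unmarked point of $U_i$ are the eigenspaces of
$\Phi_i$ for $\pm\lambda_i$. Both are lines, since $\Tr\Phi_i=0$ and
$\det\Phi_i=-\lambda_i^2\ne0$ there. So $\calF$ has rank one.

Finally, an $\calO_X$-linear map between extendable pairs commutes with $\bfPhi$ if
and only if it is $\calA$-linear over $U$. By Lemma~\ref{lem:inj} this holds if and
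only if it is $\calA$-linear. So the functor is fully faithful by (F1).
\end{proof}

\subsection{The local form of the sheaf}

The next lemma involves neither the cover nor the differential. It holds for every
choice of nodal coordinates.

\begin{lemma}\label{lem:ideal}
Near a node of the central fiber of $\wX$, every torsion-free sheaf of rank one is
isomorphic to one of the sheaves~\eqref{eq:model}.
\end{lemma}

\begin{proof}
By coherence it suffices to treat the stalk $N$ of the sheaf. It is a module over
$R=B\{x,y\}/(xy-t)$, where $B=\calO_{S,0}$. If $\ol N$ is free, then so is $N$ by
(F2). Otherwise we identify $\ol N$ with $\langle x,y\rangle\subset\ol R$, and we
lift this inclusion as follows.

Put $w=x+y$ and $C=B\{w\}$, so that $R=C\oplus Cx$ and $x^2=wx-t$. The module
$\ol N$ is free over $\ol C=\CC\{w\}$, so $N$ is free over $C$ by (F2). Hence the
linear form $c_0+c_1x\mapsto c_1$ on $\ol N$ lifts to a $C$-linear form
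$\ell\colon N\to C$. Define
\[
\varphi\colon N\to R,\qquad\varphi(s)=\ell(xs)-y\,\ell(s).
\]
This map is $R$-linear, because
$\varphi(xs)=(w-y)\ell(xs)-t\,\ell(s)=x\varphi(s)$. It lifts the inclusion, because
$\ol\varphi(c_0+c_1x)=(c_0+c_1w)-yc_1=c_0+c_1x$.

By (F2), $\varphi$ is injective and $R/\varphi(N)$ is flat over $B$, with fiber
$\CC$. This quotient is finite over $B$ by the Weierstrass finiteness theorem, so it
equals $B$. Let $a,b\in B$ be the classes of $x,y$. Then $ab=t$ and
$N\cong\varphi(N)=\langle x-a,y-b\rangle$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of i) and iii)]
A special pair is a pushforward near each node of the central fiber. After shrinking
$S$, these neighborhoods and $U$ cover $X$. So the pair is extendable. Conversely,
an extendable pair is a pushforward by Proposition~\ref{prop:module}, and then it is
special by Lemma~\ref{lem:ideal}. The equivalence in i) is therefore
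Proposition~\ref{prop:module}. It commutes with base change by (F1). The relation
between the degrees follows from $\chi(\calF)=\chi(\pi_*\calF)$, since the fibers of
$\wX$ have genus $4g-3$.

Replacing $\lambda_i$ by $c_i\lambda_i$ multiplies the $i$-th field of
$(\pi_*\calF,\bflambda)$ by $c_i$, and the prong-matchings are the same datum on
both sides. This is the equivariance in iii).
\end{proof}

\begin{proof}[Proof of ii)]
We may assume that $X$ is a single curve. Let $\calE=\pi_*\calF$. The function
$\delta$ is additive in exact sequences, it vanishes on $\calE$, and on sheaves of
finite support it is the length. For a subcurve $Y\subset\wX$ put
\[
\calG(Y)=\pi_*\ker(\calF\to\calF_Y)\ \subset\ \calE .
\]
This is the pushforward of a subsheaf of $\calF$, so it is invariant. It equals
$\calE$ only for $Y=\emptyset$ and is zero only for $Y=\wX$. The rank of
$\pi_*\calF_Y$ on $X_v$ is the degree of $Y$ over $X_v$. Therefore
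\[
-\delta(\calG(Y))=\delta(\pi_*\calF_Y)
=\chi(\calF_Y)-\frac{\deg(\pi^*P|_Y)}{2\rk P}
=\chi(\calF_Y)-\frac{\deg(\wP|_Y)}{\rk\wP}.
\]
So~\eqref{eq:stabF} is the inequality $\delta(\calG(Y))\le0$, and likewise for the
strict inequalities. In particular $\calF$ is (semi)stable if the pair is.

For the converse let $0\ne\calG\ne\calE$ be invariant. By~\eqref{eq:basis} the sheaf
$\calG|_U$ is an $\calA$-submodule, so it is the pushforward of a subsheaf of the
line bundle $\calF|_{\pi^{-1}(U)}$. Let $Y$ be the union of the components of $\wX$
on which this subsheaf is zero. On the other components it has rank one. The map
$\calG\to\pi_*\calF_Y$ vanishes on $U$, hence everywhere. Thus
$\calG\subset\calG(Y)$, and the two sheaves have the same rank on every component.
It follows that
\[
\delta(\calG)=\delta(\calG(Y))-\length\bigl(\calG(Y)/\calG\bigr).
\]
We have $Y\ne\wX$ because $\calG\ne0$. If $Y=\emptyset$, then
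$\delta(\calG)=-\length(\calE/\calG)<0$. Otherwise
$\delta(\calG)\le\delta(\calG(Y))$, and the right hand side is $\le0$ if $\calF$ is
semistable and $<0$ if $\calF$ is stable.
\end{proof}

\begin{remark}
The local forms in \cite{HM} are written over complete local rings. For fields that
are meromorphic at a node $e$, imposing them only after completion defines the same
class of pairs. Indeed, extendability at $e$ then says that $\rho(\calA_e)$
preserves the submodule $\calE_e\subset\calE_e[1/u]\oplus\calE_e[1/v]$, and this can
be tested after the faithfully flat passage to the completion of $\calO_{X,e}$.
\end{remark}

\section{Special pairs at ramified nodes}\label{sec:ramified}

We have seen that a pair has one of the prescribed local forms at a node if and only
if it is extendable there. In this section we turn this into linear algebra.

Let $X$ be a single curve and let $e$ be a node over which $\pi$ is given by
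$u=x^2$, $v=y^2$ with $xy=0$. In \cite{HM} these are the nodes with odd enhancement
$\kappa_e$. For a pair $(\calE,\bfPhi)$ let $E^+$ and $E^-$ be the restrictions of
$\calE_e$ to the $u$-branch and the $v$-branch, modulo torsion. Suppose that the
fields are holomorphic on $E^\pm$ as $M_i$-twisted fields, which is necessary by
Remark~\ref{rem:dictionary}. Let $T^\pm$ be their values on the fibers $E^\pm(e)$,
well-defined up to scale. Let
\[
W\subset E^+(e)\oplus E^-(e)
\]
be the image of $\calE_e$. Such subspaces are the usual way to record a torsion-free
sheaf on the normalization, compare \cite{Se,Bh}.

\begin{proposition}
The pair is special at $e$ if and only if $W\supset\ker T^+\oplus\ker T^-$.
\end{proposition}

\begin{proof}
On each branch the field is trace-free and its determinant has a simple zero at~$e$.
So $T^\pm$ is nilpotent and non-zero, and $\im T^\pm=\ker T^\pm$. The submodule
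$\calE_e\subset E^+\oplus E^-$ surjects onto both summands. It therefore contains
$uE^+\oplus vE^-$ and is the full preimage of $W$.

The algebra $\calA_e$ is generated by $x$ and $y$. On the $u$-branch $\lambda_i/x$
is a frame of $M_i$. Hence $\rho(x)$ acts on $E^+$ by an endomorphism with value
$T^+$ at $e$, and it acts on $E^-$ by zero. So $\rho(x)$ preserves $\calE_e$ if and
only if $\im T^+\oplus0\subset W$. The same argument applies to $y$.
\end{proof}

\head{Summary of notation}
\begin{center}
\begin{tabular}{l|l}
$\pi\colon\wX\to X$, $\calA$ & admissible double cover, $\calA=\pi_*\calO_{\wX}$\\
$U$, $U_i$ & complement of the nodes, its part belonging to level $i$\\
$\lambda_i$, $q_i$ & differentials of level $i$, with $\lambda_i^2=-\pi^*q_i$\\
$\calF$, $(\calE,\bfPhi)$ & rank one sheaf on $\wX$, pair on $X$\\
$\rho$ & action of $\calA$ on $\calE|_U$ defined by \eqref{eq:rho}\\
$P$, $\wP$ & polarizations on $X$ and on $\wX$
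\end{tabular}
\end{center}

\begin{thebibliography}{BCGGM}

\bibitem[AK]{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme},
Adv. Math. 35 (1980), 50--112.

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and
M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem[BNR]{BNR} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral
curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989),
169--179.

\bibitem[Bh]{Bh} U.~Bhosle, \emph{Generalised parabolic bundles and applications to
torsionfree sheaves on nodal curves}, Ark. Mat. 30 (1992), 187--215.

\bibitem[BR]{BR} E.~Boulter and S.~Rayan, \emph{Spectral coverings without
embeddings}, arXiv:2507.02127.

\bibitem[CMKV]{CMKV} S.~Casalaina-Martin, J.~L.~Kass and F.~Viviani, \emph{The local
structure of compactified Jacobians}, Proc. Lond. Math. Soc. 110 (2015), 510--542.

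\bibitem[CMZ]{CMZ} M.~Costantini, M.~M\"oller and J.~Zachhuber, \emph{The area is a
good enough metric}, arXiv:1910.14151.

\bibitem[DG]{DG} R.~Donagi and D.~Gaitsgory, \emph{The gerbe of Higgs bundles},
Transform. Groups 7 (2002), 109--153.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Moduli-stacks for bundles on semistable curves},
Math. Ann. 304 (1996), 489--515.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem[HM]{HM} J.~Horn and M.~M\"oller, \emph{Compactifying the rank two Hitchin
system via spectral data on semistable curves}, arXiv:2201.08104.

\bibitem[Ho]{Ho} C.~Houzel, \emph{G\'eom\'etrie analytique locale, II. Th\'eorie des
morphismes finis}, S\'eminaire Henri Cartan 13 (1960/61), expos\'e 19.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University
Press, 1986.

\bibitem[Ni]{Ni} N.~Nikolaev, \emph{Spectral structures on vector bundles},
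arXiv:2610.38972.

\bibitem[Se]{Se} C.~S.~Seshadri, \emph{Fibr\'es vectoriels sur les courbes
alg\'ebriques}, Ast\'erisque 96 (1982).

\end{thebibliography}

\end{document}
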